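\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A fixed point proof for the two-vortex case\\ in the Chern-Simons Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ding, Jost, Li and Wang that the
periodic Chern-Simons Higgs model has two-vortex solutions with $|\phi|\to1$
and with $|\phi|\to0$ as the coupling parameter tends to $0$. Both solutions
come from the same application of Schauder's fixed point theorem, and neither
the Moser-Trudinger inequality nor a blow-up analysis is needed.
\end{abstract}

\section{Introduction}

The Chern-Simons Higgs model of Hong-Kim-Pac [HKP] and Jackiw-Weinberg [JW]
describes a complex scalar field $\phi$ in $2+1$ dimensions, coupled to a gauge
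field whose action is a Chern-Simons term. Its sixth order potential vanishes
both at $|\phi|=1$ and at $\phi=0$. One therefore expects two kinds of periodic
vortex solutions when the coupling parameter $k$ is small, one close to each
vacuum.

Caffarelli-Yang [CY] constructed solutions of the first kind. Tarantello [T]
found a further solution and showed that it is of the second kind if there is
one vortex. Ding-Jost-Li-Wang [DJLW] obtained both kinds for two vortices, where
the variational problem is critical for the Moser-Trudinger inequality. In this
note we prove their theorem without using a functional. We prescribe the mean
value of $\log|\phi|^2$ and let the equation determine $k$. In that form the
problem is compact from the outset, and the two solutions correspond to the two
ends of the range of the mean value.

\section{Description of the model and of the result}

Let $\Sigma$ be a flat torus. A dilation of $\Sigma$ only rescales $k$, so we
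take its area $|\Sigma|$ to be $1$. A periodic $N$-vortex solution consists of a
unitary connection $A$ and a section $\phi\not\equiv0$ of a Hermitian line
bundle of degree $N$ over $\Sigma$ with
\begin{equation}\label{sd}
D_1\phi+iD_2\phi=0,\qquad k^2F_{12}=2|\phi|^2(1-|\phi|^2).
\end{equation}
Here $D_j=\partial_j-iA_j$ and $F_{12}=\partial_1A_2-\partial_2A_1$. These are
the equations (11) and (12) of [DJLW]; the 't Hooft boundary conditions used
there describe the bundle on a fundamental domain. The zeros $p_1,\dots,p_N$ of
$\phi$, listed with multiplicity, are prescribed.

We recall the usual reduction to a scalar equation (see [CY]). Let $G$ be the
Green function,
$$-\Delta G=\delta_0-1,\qquad \int_\Sigma G=0,$$
and write $|x|$ for the distance from $x$ to $0$ in $\Sigma$. The function $G$
is even and smooth away from $0$, and $G+\frac1{2\pi}\log|x|$ is smooth near
$0$. In particular $G\in W^{1,1}(\Sigma)$. Put
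$$u_0=-4\pi\sum_{j=1}^NG(\cdot-p_j),\qquad K=e^{u_0},\qquad \lambda=\frac4{k^2}.$$
Then $u_0$ is bounded above and $K$ is smooth. The equation for
$v=\log|\phi|^2$ is
\begin{equation}\label{v}
\Delta v=-\lambda e^v(1-e^v)+4\pi\sum_{j=1}^N\delta_{p_j},
\qquad v-u_0\in C^\infty(\Sigma).
\end{equation}
Every solution of (\ref{v}) gives one of (\ref{sd}). Indeed, take the
holomorphic line bundle of the divisor $p_1+\dots+p_N$ with its canonical
section $\phi$. The formula $|\phi|^2=e^v$ defines a smooth Hermitian metric,
whose Chern connection satisfies the first equation in (\ref{sd}). Away from the
$p_j$ we have $F_{12}=-\frac12\Delta v$, so the second equation holds there, and
by continuity everywhere.

Caffarelli-Yang solved (\ref{v}) for large $\lambda$ by sub- and
supersolutions, and Tarantello's second solution is a mountain pass point. Both
papers also split off the mean value of the unknown and eliminate it through a
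quadratic equation, which leads to two constrained minimization problems. For
$N=2$, [DJLW] solve these problems with the sharp and the improved
Moser-Trudinger inequalities, a concentration lemma, and an energy comparison
taken from a companion paper. Nolasco-Tarantello [NT] analyzed the case $N=2$
in much more detail, obtaining $|\phi|\to0$ uniformly and describing the limit
of $F_{12}$. For larger $N$ see [DJLPW], [C] and [CK], and the survey in the
introduction of [DEFM]. These works rely on variational methods or blow-up
analysis.

Topological methods have been used for related equations. Han-Song [HS],
following Han-Lin [HL], obtain a second solution of a generalized model from a
Leray-Schauder degree count around the maximal solution, but do not study its
limit. Garc\'{\i}a-Lara [G] continues solutions of the gauged $O(3)$ sigma model
in the Chern-Simons parameter and determines the limits along the unbounded
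branches. These are the closest approaches to ours that we know. We shall prove
the following form of Theorem 2.1 of [DJLW].

\begin{theorem}\label{main}
Let $\Sigma$ be a flat torus, $N=2$, and let $p_1,p_2\in\Sigma$ be arbitrary,
possibly equal. Let $Z$ be the set of the four points $x\in\Sigma$ with
$2x=p_1+p_2$. For every sufficiently small $k$, the equations {\rm(\ref{sd})}
have two solutions $(A^1_k,\phi^1_k)$ and $(A^2_k,\phi^2_k)$ with zeros
$p_1,p_2$ such that, as $k\to0$,
$$|\phi^1_k|\to1\ \hbox{ locally uniformly on }\Sigma\setminus\{p_1,p_2\},$$
$$|\phi^2_k|\to0\ \hbox{ locally uniformly on }\Sigma\setminus Z.$$
In particular, both limits hold almost everywhere.
\end{theorem}

The limits hold for the whole family, without passing to a subsequence. We do
not recover the finer results of [NT].

Several devices in the proof are borrowed. The splitting off of the mean value
comes from [CY] and [T], and the truncation of the nonlinearity is standard (it
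is used in [HS], for instance). Prescribing the total flux while leaving a
constant unknown is familiar from the plasma problem [BB]. The extra variable in
Proposition \ref{exist} is the one by which the Poincar\'e-Miranda theorem is
deduced from Brouwer's; it replaces Browder's continuation theorem, for which
see [SS]. The use of even functions to halve the mass that can concentrate at a
point goes back to Moser [M], and the resulting mass $4\pi$ is the threshold in
Brezis-Merle [BM]. No result of these papers is used below.

\section{Proof of the theorem}

Apart from Rellich's theorem and standard linear elliptic theory, we need only
Schauder's theorem: {\it a continuous map of a nonempty compact convex subset of
a Banach space into itself has a fixed point.}

Place the origin at a point of $Z$. Then $p_2=-p_1$, the function $u_0$ is even,
and $Z=\{x\mid x=-x\}$. Set
$$f(t)=\max\{e^t(1-e^t),0\}.$$
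This function is Lipschitz, $0\le f\le1$, and $f(t)>0$ exactly when $t<0$. Let
$W$ be the closure in $L^1(\Sigma)$ of
$$\Big\{u_0+G*g\ \Big|\ g\in L^\infty(\Sigma)\hbox{ even},\ g\ge0,\
\int_\Sigma g=8\pi\Big\}.$$
The set $W$ is convex, and its elements are even and have mean value $0$. It is
compact by Rellich's theorem, since
$\|G*g\|_{W^{1,1}}\le8\pi\|G\|_{W^{1,1}}$. Put $M=\max_{w\in W}\|w\|_{L^1}$.

For $w\in W$ and $c<0$ define
$$I(w,c)=\int_\Sigma f(w+c),\qquad
T(w,c)=u_0+\frac{8\pi}{I(w,c)}\,G*f(w+c).$$
Since $w+c$ has negative mean value, $I(w,c)>0$, and so $T(w,c)\in W$. Since $f$
is Lipschitz and $G\in L^1$, both $I$ and $T$ are continuous on
$W\times(-\infty,0)$.

\begin{lemma}\label{fix}
If $T(w,c)=w$, then $v=w+c$ solves {\rm(\ref{v})} with $\lambda=8\pi/I(w,c)$.
Moreover $v\le0$ and
\begin{equation}\label{I}
I(w,c)\le\min\Big\{|c|,\ \frac{1+M}{|c|}\Big\}.
\end{equation}
\end{lemma}

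Proof: The function $g=\lambda f(v)$ is bounded and has integral $8\pi$, and
$v=u_0+c+G*g$. Hence $u=v-u_0$ is continuous and
$$\Delta v=-g+4\pi(\delta_{p_1}+\delta_{p_2}).$$
On the open set $\{v>0\}$ the function $v$ is harmonic. If $v$ had a positive
maximum, it would therefore be constant, which is impossible as
$v(p_1)=-\infty$. So $v\le0$ and $f(v)=e^v(1-e^v)$. Then
$\Delta u=8\pi-\lambda Ke^u(1-Ke^u)$, so $u$ is smooth and (\ref{v}) holds.

As $v\le0$, we have $1-e^v\le|v|$ and $|c|e^v\le(|v|+|w|)e^v\le1+|w|$.
Integration gives
\begin{equation}\label{L1}
\int_\Sigma(1-e^v)\le|c|,\qquad \int_\Sigma e^v\le\frac{1+M}{|c|}.
\end{equation}
Both integrands are at least $f(v)$, and (\ref{I}) follows.
\hfill $\square$

\medskip
Thus $8\pi/I$ is large both when $c$ is near $0$ and when $c$ is near
$-\infty$. The next step shows that it takes every large value on each side of
$c=-1$. Let
$$\lambda_0=\frac{8\pi}{\min_{w\in W}I(w,-1)},$$
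so that $8\pi\le\lambda_0<\infty$.

\begin{proposition}\label{exist}
For every $\lambda>\lambda_0$ there are $w^1_\lambda,w^2_\lambda\in W$ and
$c^2_\lambda<-1<c^1_\lambda<0$ with
$$T(w^i_\lambda,c^i_\lambda)=w^i_\lambda,\qquad
\lambda I(w^i_\lambda,c^i_\lambda)=8\pi\qquad(i=1,2).$$
As $\lambda\to\infty$, we have $c^1_\lambda\to0$ and $c^2_\lambda\to-\infty$.
\end{proposition}

Proof: Take $b=-1/\lambda$ for $i=1$ and $b=-(1+M)\lambda$ for $i=2$, and let
$c(t)=-(1-t)+tb$. Let $P:\mathbb R\to[0,1]$ be the nearest point projection. By
Schauder's theorem, the map
$$(w,t)\mapsto\Big(T(w,c(t)),\ P\big(t+\lambda I(w,c(t))-8\pi\big)\Big)$$
of $W\times[0,1]$ into itself has a fixed point $(w,t)$.

If $t=0$, then $\lambda I(w,-1)\le8\pi$, contrary to $\lambda>\lambda_0$. If
$t=1$, then $\lambda I(w,b)\ge8\pi$; but $T(w,b)=w$, so (\ref{I}) gives
$\lambda I(w,b)\le1$. Hence $0<t<1$, and this forces
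$\lambda I(w,c(t))=8\pi$. We take $(w^i_\lambda,c^i_\lambda)=(w,c(t))$.

For each $n\ge1$, the function $I$ has a positive minimum on the compact set
$W\times[-n,-1/n]$. Since $I(w^i_\lambda,c^i_\lambda)=8\pi/\lambda$, the numbers
$c^i_\lambda$ lie outside $[-n,-1/n]$ for all large $\lambda$. This proves the
two limits.
\hfill $\square$

\medskip
By Lemma \ref{fix}, the functions $v^i_\lambda=w^i_\lambda+c^i_\lambda$ are
nonpositive solutions of (\ref{v}). By (\ref{L1}), $e^{v^1_\lambda}\to1$ and
$e^{v^2_\lambda}\to0$ in $L^1(\Sigma)$. It remains to make these limits
pointwise. For the second solution we use the symmetry.

\begin{lemma}\label{point}
For every compact set $Q\subset\Sigma\setminus Z$ there is a constant $C_Q$ such
that, for all large $\lambda$,
$$e^{v^2_\lambda}\le\frac{C_Q}{\log\lambda}\qquad\hbox{on }Q.$$
\end{lemma}

Proof: Write $v=w+c$ for $v^2_\lambda$, with $\lambda$ so large that
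$c\le-4M-1$. Put $g=\lambda f(v)$ and $s=\lambda e^c$. Then $g$ is even,
$0\le g\le\lambda$ and $\int_\Sigma g=8\pi$. Choose $r>0$ such that, for each
$x\in Q$, the ball $B=B_r(x)$ is an embedded disc of area at most $1/8$ which
does not meet $-B$. Fix $x\in Q$. Constants $C$ below are independent of $x$ and
$\lambda$.

We first bound the mass of $g$ in $B$. By Chebyshev's inequality, the set
$$E=\{|w|\le4M\}\setminus(B\cup-B)$$
has area at least $1/2$. On $E$ we have $c-4M\le v\le-1$, and hence
$g\ge\frac12se^{-4M}$. As $g$ is even,
$2\int_Bg\le8\pi-\int_Eg\le8\pi-\frac14se^{-4M}$, that is,
\begin{equation}\label{mass}
\frac1{4\pi}\int_Bg\le1-\theta s,\qquad\hbox{where }
\theta=\frac{e^{-4M}}{32\pi}.
\end{equation}

Next we estimate $v(x)=u_0(x)+c+(G*g)(x)$. We have $u_0\le C$, and
$G(x-y)\le C$ for $y\notin B$. For $y\in B$,
$$G(x-y)\le\frac1{4\pi}\log\lambda
+\frac1{2\pi}\log^+\frac1{\sqrt\lambda\,|x-y|}+C.$$
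The $\log^+$ term has integral at most $1/(4\lambda)$ over $B$, and
$g\le\lambda$. Together with (\ref{mass}), this gives
$$v(x)\le c+(1-\theta s)\log\lambda+C=\log s-\theta s\log\lambda+C.$$
Since $se^{-as}\le1/a$ for all $a,s>0$, we conclude that
$e^{v(x)}\le e^C/(\theta\log\lambda)$.
\hfill $\square$

\medskip
The first solution is nonpositive, and superharmonic away from $p_1,p_2$. If
$B_r(x)$ is an embedded disc containing neither point, the mean value inequality
gives
$$0\ge v^1_\lambda(x)\ge\frac1{\pi r^2}\int_{B_r(x)}v^1_\lambda
\ge\frac{c^1_\lambda}{\pi r^2}.$$
As $c^1_\lambda\to0$, it follows that $v^1_\lambda\to0$ locally uniformly on
$\Sigma\setminus\{p_1,p_2\}$.

For $k<2/\sqrt{\lambda_0}$, let $(A^i_k,\phi^i_k)$ be the solution of
(\ref{sd}) with $|\phi^i_k|^2=e^{v^i_\lambda}$, $\lambda=4/k^2$. The two
solutions are not gauge equivalent, because $v^1_\lambda$ and $v^2_\lambda$ have
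different mean values. The last estimate and Lemma \ref{point} give the asserted
limits. This completes the proof of Theorem \ref{main}.
\hfill $\square$

\begin{remark}\rm
Only Lemma \ref{point} depends on $N=2$ and on the symmetry. If one omits the
word ``even'' and replaces $8\pi$ by $4\pi N$, the rest of the argument is
unchanged. For any $N\ge1$, any vortex points and all small $k$, it yields two
solutions with $|\phi^1_k|\to1$ locally uniformly away from the vortices and
$|\phi^2_k|\to0$ in $L^2(\Sigma)$.
\end{remark}

\vspace{.2in}
\begin{center}
{\large\bf REFERENCES}
\end{center}
\footnotesize
\begin{description}

\item[{[BB]}] Berestycki, H. and Brezis, H., On a free boundary problem arising
in plasma physics, Nonlinear Anal. 4(1980), 415-436.

\item[{[BM]}] Brezis, H. and Merle, F., Uniform estimates and blow-up behavior
for solutions of $-\Delta u=V(x)e^u$ in two dimensions, Comm. Partial Diff.
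Equat. 16(1991), 1223-1253.

\item[{[CY]}] Caffarelli, L. and Yang, Y., Vortex condensation in the
Chern-Simons Higgs model: an existence theorem, Comm. Math. Phys. 168(1995),
321-336.

\item[{[C]}] Choe, K., Asymptotic behavior of condensate solutions in the
Chern-Simons-Higgs theory, J. Math. Phys. 48(2007), 103501.

\item[{[CK]}] Choe, K. and Kim, N., Blow-up solutions of the self-dual
Chern-Simons-Higgs vortex equation, Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire 25(2008), 313-338.

\item[{[DEFM]}] del Pino, M., Esposito, P., Figueroa, P. and Musso, M.,
Non-topological condensates for the self-dual Chern-Simons-Higgs model,
arXiv:1305.5863.

\item[{[DJLPW]}] Ding, W., Jost, J., Li, J., Peng, X. and Wang, G., Self duality
equations for Ginzburg-Landau and Seiberg-Witten type functionals with 6th order
potentials, Comm. Math. Phys. 217(2001), 383-407.

\item[{[DJLW]}] Ding, W., Jost, J., Li, J. and Wang, G., An analysis of the
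two-vortex case in the Chern-Simons Higgs model, Calc. Var. 7(1998), 87-97;
arXiv:dg-ga/9710006.

\item[{[G]}] Garc\'{\i}a-Lara, R. I., Chern-Simons deformations of the gauged
$O(3)$ Sigma model on compact surfaces, arXiv:2602.17857.

\item[{[HL]}] Han, J. and Lin, C.-S., Multiplicity for self-dual condensate
solutions in the Maxwell-Chern-Simons $O(3)$ sigma model, Comm. Partial Diff.
Equat. 39(2014), 1424-1450.

\item[{[HS]}] Han, J. and Song, K., Existence of multiple solutions for the
generalized Abelian Chern-Simons-Higgs model on a torus, arXiv:2608.01275.

\item[{[HKP]}] Hong, J., Kim, Y. and Pac, P. Y., Multivortex solutions of the
Abelian Chern-Simons-Higgs theory, Phys. Rev. Lett. 64(1990), 2230-2233.

\item[{[JW]}] Jackiw, R. and Weinberg, E., Self-dual Chern-Simons vortices,
Phys. Rev. Lett. 64(1990), 2234-2237.

\item[{[M]}] Moser, J., On a nonlinear problem in differential geometry, in:
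Dynamical Systems (M. Peixoto, ed.), Academic Press, New York, 1973, 273-280.

\item[{[NT]}] Nolasco, M. and Tarantello, G., Double vortex condensates in the
Chern-Simons-Higgs theory, Calc. Var. 9(1999), 31-94.

\item[{[SS]}] Solan, E. and Solan, O. N., Browder's theorem through Brouwer's
fixed point theorem, arXiv:2107.02428.

\item[{[T]}] Tarantello, G., Multiple condensate solutions for the
Chern-Simons-Higgs theory, J. Math. Phys. 37(1996), 3769-3796.

\end{description}

\end{document}
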